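\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\calF}{\mathcal F}
\newcommand{\calP}{\mathcal P}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\sfV}{\mathsf V}
\newcommand{\sfG}{\mathsf G}
\newcommand{\eps}{\varepsilon}
\newcommand{\kb}{\bar\kappa}

\begin{document}

\title{Minimax scheduling over all policies\\ in the high uncertainty heavy traffic regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the heavy traffic asymptotics of the scheduling game of Atar, Castiel and Shadmi without requiring that jobs of one type be served in order of arrival, and without showing the distributions to the controller. An adaptive adversary secretly picks the size distribution of every job. The server may process jobs in any order, with preemption. It may know their sizes, know nothing about them, or receive predictions of unknown quality. We prove that the value of the game converges, and we construct one randomized policy that is asymptotically optimal for all the uncertainty classes at once. The limit depends on a distribution through three numbers: its drift, its variance and its largest mean residual size. It is a diffusion control problem with memory, in which each layer of the workload is charged the lowest price that has been available since the layer was formed. Both the discounted and the long run average cost are treated. When the load is known, the long run value has a closed form, and a hidden, changing distribution costs no more than the worst known, fixed one. For classes specified by two moments, this value stays bounded as the variance grows, unlike its counterpart for the $c\mu$ rule.

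\medskip
\noindent{\bf AMS subject classification:} 60K25; 90B36; 93E20; 91A15; 60F17

\medskip
\noindent{\bf keywords:} heavy traffic; model uncertainty; blind scheduling; Gittins index; stochastic game; path dependent control
\end{abstract}

\section{Introduction}

\subsection{Background, motivation and setting}

Atar, Castiel and Shadmi \cite{ACS} introduced a heavy traffic regime in which model uncertainty does not shrink with the scaling parameter, in contrast to the regime of \cite{Cohen,CS}. A system controller (SC) schedules a single server with several job types, while an adversary chooses the size distribution of each job from an uncertainty class. They proved that the $c\mu$ rule is asymptotically optimal (AO) for the SC. They also proved that the value converges to that of a one-dimensional control problem, which involves only the first two moments of the distributions.

In that game the jobs of each type are served FIFO, and the SC is shown the adversary's choices. The FIFO restriction is essential to the answer: it leaves the SC with no use for any feature of a distribution other than its mean. Without it, the best policy for a fixed distribution is SRPT if sizes are known \cite{Schrage}, and the Gittins policy if they are not \cite{Gittins,AAR}. These can improve on FIFO by an arbitrarily large factor. However, the Gittins policy is computed from the entire distribution and is sensitive to errors in it \cite{MNPZ}. Model uncertainty is therefore most troublesome for the policies that \cite{ACS} leaves out. We ask what an unrestricted SC can guarantee when the distributions are hidden and keep changing.

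Earlier work addresses the two ends of this question. At one end the sizes are IID. The diffusion limit of the SRPT queue length is then the workload divided by the right endpoint of the size distribution \cite{GKP}; see \cite{BBP} for heavy tails. The Gittins policy is analyzed in heavy traffic in \cite{SGH}, and its index can be learned from IID samples \cite{RHS}. Scheduling with predicted sizes, whose joint law with the true sizes is fixed, is studied in \cite{Mitz}. At the other end the input is arbitrary and the benchmark is SRPT. The best randomized blind policy then loses a logarithmic factor \cite{MPT,BL}, and a factor of order $\log(1/(1-\rho))$ remains in heavy traffic \cite{BKZ}. We know of no earlier result that identifies the optimal cost, or an optimal policy, against an adversary who adapts the distributions to the history.

\subsection{Results}

In heavy traffic the workload is of order $\sqrt n$, while order $n$ jobs pass through the system in one unit of diffusion time. The SC can thus be very selective about the jobs in which it keeps the workload. For a distribution $\pi$, let $r(\pi)$ be the largest expected remaining size that a job can have, given what the SC can observe about it. While $\pi$ is in use, work can be stored at the price $h/r(\pi)$ per unit, where $h$ is the holding cost of a job. Jobs set aside at a low price remain useful after the adversary has moved on to another distribution, and this gives the limit its memory.

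Theorem \ref{th:value} states that the discounted value converges to the value of the resulting control problem. It also states that an explicit policy is AO. The policy uses no information about the uncertainty classes. It finishes a random sample from each short block of arrivals, and uses the sample to price the jobs that it sets aside from the same block. Theorem \ref{th:episodic} shows that the policy is also AO against each individual adversary that changes its distributions only on a fixed grid of diffusion times, even in comparison with controllers who are told the distributions. Theorem \ref{th:average} gives the corresponding limit for the long run average cost, with a closed formula when the load is known.

Several ingredients come from elsewhere. The form of the uncertainty classes and the moment assumption follow \cite{ACS}. Writing a queue length as an integral of truncated workloads is the device of \cite{SGH,BBP}. The layered picture of the workload resembles the height process of a LIFO queue \cite{LL}. The closed formula rests on Kingman's quadratic argument \cite{King}, applied at each price. Our contributions are the policy, the limit problem, and the matching bounds against adaptive adversaries.

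\subsection{Organization of the paper}

The game, the policy and the theorems are presented in \S\ref{sec:model}, and discussed in \S\ref{sec:ex}. In \S\ref{sec:policy} we derive a pathwise bound on the cost of the policy, and in \S\ref{sec:dcp} we study the limit problem. The upper and lower bounds of \S\S\ref{sec:ub}--\ref{sec:lb} prove Theorems \ref{th:value} and \ref{th:episodic}. Theorem \ref{th:average} is proved in \S\ref{sec:avg}.

\subsection{Notation}

Write $[L]=\{1,\ldots,L\}$ and $\pi[f]=\int f\,d\pi$. For a path $x$, let $\|x\|_t=\sup_{s\le t}|x_s|$, and let ${\rm osc}_t(x,\delta)$ be the supremum of $|x_s-x_u|$ over $s,u\le t$ with $|s-u|\le\delta$. BM stands for Brownian motion. Constants $C$ may change from line to line. They do not depend on $n$, on time, or on the players' choices.

\section{Model and results}\label{sec:model}

\subsection{Queueing model and game setting}

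\subsubsection{Queueing model}

At each time $k=1,2,\ldots$, one job of each type $\ell\in[L]$ arrives at a server of unit speed. The system starts empty. A job is a pair $(z,S)$, consisting of a \emph{signal} $z$ in a compact metric space $\calZ$ and a \emph{size} $S\ge0$. The SC sees the type and the signal on arrival. Otherwise it learns about a size only by serving the job. A constant signal gives \emph{blind} scheduling. A signal that determines $S$ gives known sizes, as in \cite{ACS}. In general the signal may be a prediction.

A \emph{schedule} assigns to each job $j$ a nondecreasing \emph{age} $a_j(t)\le S_j$, equal to zero up to the arrival of $j$, such that $\sum_j(a_j(t)-a_j(s))\le t-s$ for $s<t$. Preemption, sharing and idling are all allowed. A job that has arrived is \emph{present} as long as $a_j(t)<S_j$. Jobs of size zero are never present, so they can be used to model random gaps between arrivals. Let $Q^\ell(t)$ be the number of type $\ell$ jobs present. Each of them costs $h_\ell>0$ per unit time. Put $\bar h=\max_\ell h_\ell$, and in the $n$-th system put $\hat Q^n_t=n^{-1/2}Q(nt)$.

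\subsubsection{Game formulation}

\paragraph{SC strategies.} At each time $k$ the SC receives a uniform random seed $\omega_k$. A \emph{strategy} $\beta$ is a measurable map from sequences of jobs and seeds to schedules, with the following property. For each $t$, the schedule on $[0,t]$ is unchanged if
\begin{enumerate}
\item[(a)] the jobs and seeds of times later than $t$ are altered, or
\item[(b)] the size of a job $j$ present at $t$ is replaced by another number larger than $a_j(t)$.
\end{enumerate}

\paragraph{Adversary controls.} Let $\calP$ be the space of laws on $\calZ\times\R_+$, with the Prokhorov metric. Nonempty classes $\Pi^{\ell n}\subset\calP$ are given. A \emph{control} $\alpha$ consists of a filtration $(\calF_k)_{k\ge0}$, jobs and seeds adapted to it, and $\calF_{k-1}$-measurable laws $\pi^\ell_k\in\Pi^{\ell n}$. Given $\calF_{k-1}$, the $L$ jobs of time $k$ and the seed $\omega_k$ are independent, the type $\ell$ job has law $\pi_k^\ell$, and the seed is uniform. Thus the adversary sees the whole past, including the SC's randomization. The SC does not see the laws.

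\paragraph{Game's value.} The discounted cost and the long run average cost are
\[
C^n(\beta,\alpha)=\E\int_0^\infty e^{-t}h\cdot\hat Q^n_t\,dt,\qquad
\bar C^n(\beta,\alpha)=\limsup_{T\to\infty}\frac1T\,\E\int_0^Th\cdot\hat Q^n_t\,dt .
\]
The corresponding values are $V^n=\inf_\beta\sup_\alpha C^n(\beta,\alpha)$ and $\bar V^n=\inf_\beta\sup_\alpha\bar C^n(\beta,\alpha)$.

\subsubsection{Uncertainty classes and assumptions}

For $\pi\in\calP$, let $r(\pi)$ be the least number $r$ such that
\begin{equation}\label{eq:r}
\pi[\psi(z)(S-a)^+]\le r\,\pi[\psi(z)\one_{\{S>a\}}]
\quad\text{for all $a\ge0$ and all Borel }\psi:\calZ\to[0,1].
\end{equation}
If there is no such number, let $r(\pi)=\infty$. Note that $r(\pi)\ge\pi[S]$. In the blind case $r(\pi)$ is the supremum of the mean residual life. With known sizes it is the essential supremum of $S$.

\begin{assumption}\label{as:1} (Uncertainty classes).
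\begin{enumerate}
\item All the laws in all the classes satisfy $\pi[S^4]\le C_0$.
\item For each $\ell$ there are $\rho_\ell>0$ and a compact convex set $\Theta^\ell\subset\calP\times\R$ such that
\[
\Theta^{\ell n}:=\{(\pi,\sqrt n(\pi[S]-\rho_\ell)):\pi\in\Pi^{\ell n}\}\to\Theta^\ell
\quad\text{in the Hausdorff metric.}
\]
\item Each $(\pi,b)\in\Theta^\ell$ is the limit of points $(\pi^n,b^n)\in\Theta^{\ell n}$ with $r(\pi^n)\to r(\pi)$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{as:2} (Heavy traffic). $\sum_\ell\rho_\ell=1$.
\end{assumption}

Both assumptions hold throughout. Convexity reflects the adversary's ability to randomize in secret. Part 3 is used only for lower bounds. It excludes a vanishing fraction of long jobs that is invisible in the limit and yet could hold the entire workload. Any compact convex set $\Theta^\ell$ whose laws have mean $\rho_\ell$ and uniformly bounded fourth moments can occur: for each $(\pi,b)\in\Theta^\ell$, multiply the size under $\pi$ by $1+b/(\rho_\ell\sqrt n)$, and let $\Pi^{\ell n}$ consist of the resulting laws.

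Let $\Theta=\prod_\ell\Theta^\ell$. For $\theta=(\pi^\ell,b^\ell)_\ell$ define the \emph{drift}, the \emph{half variance} and the \emph{price} by
\[
b(\theta)=\sum_\ell b^\ell,\qquad q(\theta)=\frac12\sum_\ell{\rm var}_{\pi^\ell}(S),\qquad
c(\theta)=\min_\ell\frac{h_\ell}{r(\pi^\ell)} .
\]
Let $K=\{(b(\theta),q(\theta),c(\theta)):\theta\in\Theta\}$, a bounded subset of $\R^3$. On $\Theta$ the means are fixed. Hence $b$ and $q$ are affine there, and $c\le\kappa_0:=\min_\ell h_\ell/\rho_\ell\le L\bar h$.

\subsection{Main results}

\paragraph{The sampling policy $\beta^{*n}$.}
Fix a countable dense set of continuous functions $\psi:\calZ\to[0,1]$. A \emph{rule} is a triple $(\ell,\psi,a)$, where $\ell$ is a type, $\psi$ is in this set and $a>0$ is rational. Enumerate the rules. For $n\ge2$, let
\[
N=\lceil n^{1/4}\rceil,\qquad M=\lceil\log n\rceil,\qquad \kb=\lceil4L\bar h\rceil .
\]
\emph{Block} $m$ consists of the jobs that arrive in $((m-1)N,mN]$. It is released for service at time $mN$, when its jobs are marked independently using $\omega_{mN}$. A job of type $\ell$ with signal $z$ is marked as a \emph{sample} with probability $1/2$. For each $i\le M$ whose rule $(\ell,\psi,a)$ has this type, it is marked as an \emph{$i$-candidate} with probability $\psi(z)/(2M)$. Otherwise it is unmarked.

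The first task of a block is its \emph{screening}. Samples and unmarked jobs are served to completion. Each $i$-candidate is served until it is completed or reaches the age $a$ of rule $i$. The surviving $i$-candidates form \emph{lot} $i$. Now compute
\[
\hat D_i=2\sum\psi(z)\big((S-a)^+\wedge M\big),\qquad \hat F_i=2\sum\psi(z)\one_{\{S\ge a\}},
\]
summing over the type $\ell$ samples of the block. The \emph{index} of lot $i$ is the least positive multiple $\kappa$ of $1/M$ such that
\begin{equation}\label{eq:index}
h_\ell(\hat F_i+2N^{3/4})\le\kappa(\hat D_i-2N^{3/4}).
\end{equation}
If there is no such $\kappa<\kb$, the jobs of the lot are completed as the last part of the screening. Otherwise completing the lot is a separate task. Screenings have index $\kb$. The server works, preemptively, on the released task of largest index. Ties are broken by block number and then by rule number. Within a task the jobs are taken in a fixed order.

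This policy depends only on $n$, $L$, $h$ and $\calZ$.

\paragraph{Diffusion control problem (DCP).}
An \emph{admissible system} is a filtered probability space with a standard BM $B$ and a progressively measurable process $(b_t,q_t,c_t)$ with values in $K$. Let $X_t=\int_0^tb_s\,ds+\int_0^t\sqrt{2q_s}\,dB_s$, and define
\begin{equation}\label{eq:H}
U_t^\kappa=\sup\{X_t-X_s:\ s\in[0,t],\ c\ge\kappa\text{ a.e.\ on }[s,t]\},\qquad
H_t=\int_0^{\kb}U^\kappa_t\,d\kappa .
\end{equation}
Thus $U^\kappa_t$ is the work that has built up since a price below $\kappa$ was last available. It vanishes for $\kappa>\kappa_0$. A \emph{weight} is one of the functions $\lambda(t)=e^{-t}$ or $\lambda=\one_{[0,T]}$. Let
\[
\sfV[\lambda]=\sup\E\int_0^\infty\lambda(t)H_t\,dt,
\]
where the supremum is over all admissible systems. Write $\sfV$ and $\sfV_T$ for the two cases.

\begin{theorem}\label{th:value}
The value converges, and the sampling policy is AO:
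\[
\lim_nV^n=\lim_n\sup_\alpha C^n(\beta^{*n},\alpha)=\lim_n\sup_\alpha\inf_\beta C^n(\beta,\alpha)=\sfV .
\]
\end{theorem}

We call a sequence of controls \emph{episodic} if it has the following form. Fix $\delta>0$ and $\theta(1),\ldots,\theta(p)\in\Theta$, with approximating sequences as in Assumption \ref{as:1}.3. During the $i$-th episode $(ni\delta,n(i+1)\delta]$, the adversary uses the $n$-th approximation of $\theta(y^n_i)$. Here $y_i^n\in[p]$ is any measurable function of the jobs that have arrived by time $ni\delta$. A strategy is \emph{informed} if it is also told $y_i^n$ at the start of the episode. The proof of Theorem \ref{th:value} shows that the adversary can come arbitrarily close to $\sfV$ with episodic controls, even against informed strategies.

\begin{theorem}\label{th:episodic}
For every episodic sequence $\alpha^n$,
\[
\lim_n\big\{C^n(\beta^{*n},\alpha^n)-\inf_\beta C^n(\beta,\alpha^n)\big\}=0,
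\]
where the infimum may be taken over all informed strategies.
\end{theorem}

\begin{theorem}\label{th:average}
Suppose that $d:=-\max_\Theta b>0$. Then $\sfG=\lim_{T\to\infty}\sfV_T/T$ exists, and
\[
\lim_n\bar V^n=\lim_n\sup_\alpha\bar C^n(\beta^{*n},\alpha)=\sfG .
\]
Moreover $\sup_Kqc/|b|\le\sfG\le\sup_Kqc/d$. In particular, if $b\equiv-d$ on $\Theta$, then
\begin{equation}\label{eq:formula}
\sfG=\frac1{2d}\ \sup_{\theta\in\Theta}\ \Big(\sum_\ell{\rm var}_{\pi^\ell}(S)\Big)\min_\ell\frac{h_\ell}{r(\pi^\ell)} .
\end{equation}
\end{theorem}

Applied to a class with a single member, \eqref{eq:formula} gives the optimal cost for a known, fixed distribution. So when the load is known, neither hiding the distributions nor varying them raises the long run cost above that of the worst known, fixed member of the class.

\section{Comments and examples}\label{sec:ex}

\subsection{On the memory in the cost}

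Let $W_t=X_t-\min_{s\le t}X_s$ be the workload. For $y<W_t$, let $g_y$ be the last time before $t$ at which $W=y$. Since $\max_{u\in[s,t]}(X_t-X_u)=W_t-\min_{[s,t]}W$, Fubini's theorem gives
\[
H_t=\int_0^{W_t}\ \operatorname*{ess\,inf}_{u\in[g_y,t]}c_u\ dy .
\]
Each layer of the workload is charged the lowest price since it was formed.

If $c$ is constant on $K$, then $H=cW$ and the DCP is the control problem of \cite{ACS}, which is solved there by an HJB equation when the variances are positive. For example, $c\equiv\kappa_0$ in the blind case if no law in the classes has a mean residual life exceeding its mean. The limit value of \cite{ACS} is then the minimax value over all blind policies. For general $K$ the workload is not a sufficient state, and we do not have a closed form for $\sfV$.

\subsection{Example: Classes specified by two moments}

Let the load be $1-d/\sqrt n$. Let $\Theta^\ell$ allow every size distribution with mean $\rho_\ell$, variance at most $v_\ell\rho_\ell^2$, and fourth moment below a sufficiently large constant. For $\kappa\le\kappa_0$, we find the largest variance that is compatible with $r(\pi^\ell)\le h_\ell/\kappa$.

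In the blind case, integrating \eqref{eq:r} over $a$ gives $\pi[S^2]\le2r(\pi)\rho_\ell$. Thus a law with variance $\sigma^2$ has $r\ge\rho_\ell\vee(\rho_\ell^2+\sigma^2)/(2\rho_\ell)$. Equality is attained by a shifted exponential law if $\sigma\le\rho_\ell$, and by an exponential law with an atom at zero if $\sigma\ge\rho_\ell$. With known sizes, $\pi[S^2]\le r(\pi)\rho_\ell$, with equality for a two-point law with an atom at zero. Therefore \eqref{eq:formula} reads
\[
\sfG=\frac1{2d}\max_{0\le\kappa\le\kappa_0}\sum_\ell\min\big\{\kappa v_\ell\rho_\ell^2,\ \chi h_\ell\rho_\ell-\kappa\rho_\ell^2\big\},
\]
with $\chi=2$ for blind scheduling and $\chi=1$ for known sizes. For a single type,
\[
\sfG_{\rm blind}=\frac hd\min\Big\{\frac v2,\frac v{1+v}\Big\},\qquad
\sfG_{\rm known}=\frac hd\,\frac v{2(1+v)} .
\]
The FIFO limit problem, in which $c\equiv h$, has long run value $hv/(2d)$. That value is unbounded in $v$, while the blind value never exceeds $h/d$. Also, ignorance of the sizes costs a factor of at most 2.

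\subsection{Example: The gain from changing the distribution}

In the FIFO game with a common drift, the adversary should always use the largest variance, by the convexity in \cite[Proposition 1]{ACS}. In the present game, under discounting, changing the distribution can pay an arbitrarily large factor.

Take $L=1$, $h=1$ and known sizes. Let $\xi$ be a centered random variable with values in $[-2^{-p},1]$, essential supremum 1 and variance $2\eta^2$. Let $\pi_i$, $i\in[p]$, be the law of $1+2^i\xi$, and let the class be their convex hull. Then $b=0$, and $\pi_i$ has $q_i=4^i\eta^2$ and $c_i=1/(1+2^i)$. A mixture whose largest component is $i$ has $c=c_i$ and $q\le q_i$. A constant control has $\E H_t=2c\sqrt{qt/\pi}$, so its discounted cost is $c\sqrt q\le\eta$.

Now use $\pi_p,\pi_{p-1},\ldots,\pi_1$ on consecutive intervals of length $1/p$, and keep $\pi_1$ afterwards. Put $c_{p+1}=0$. For $t\ge1$ and $\kappa\in(c_{i+1},c_i]$, $U_t^\kappa$ is at least $X_t$ minus the minimum of $X$ over the interval assigned to $\pi_i$. Hence $\E U_t^\kappa\ge2\sqrt{q_i/(\pi p)}$. Since $c_i-c_{i+1}\ge2^{-i}/4$, it follows that $\sfV\ge\eta\sqrt p/(2e\sqrt\pi)$.

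\section{The sampling policy}\label{sec:policy}

Let $X^n(k)$ be the total size of the jobs that have arrived by time $k$, minus $k$. Put $\hat X^n_t=n^{-1/2}X^n(\lfloor nt\rfloor)$. Let $\theta^n_k\in\prod_\ell\Theta^{\ell n}$ be the adversary's choice for time $k$. By Assumption \ref{as:1} and Burkholder's inequality, under every control,
\begin{equation}\label{eq:mart}
\hat X^n_t=\hat Z^n_t+\frac1n\sum_{k\le nt}b(\theta_k^n),\qquad
\E\sup_{u\in[s,t]}|\hat Z^n_u-\hat Z^n_s|^4\le C(t-s+n^{-1})^2,
\end{equation}
where $\hat Z^n$ is a martingale and the $b(\theta^n_k)$ are uniformly bounded. In particular, $\hat X^n$ is tight, its limits are continuous, and $\E\|\hat X^n\|_t^4\le C(1+t)^4$.

In the rest of this section the SC uses $\beta^{*n}$. No lot is served while a screening is unfinished. We may therefore regard all the tasks of block $m$, with their indices, as arriving at time $mN$. For $0<\kappa<\kb$, let $P_m^\kappa$ be the work in the lots of block $m$ that have index at most $\kappa$. Let $Y^\kappa_m$ be the work remaining at time $(m+1)N$ in the tasks of blocks $1,\ldots,m$ that have index greater than $\kappa$. These tasks have priority over all others, so $Y^\kappa_0=0$ and
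\[
Y^\kappa_m=\big(Y^\kappa_{m-1}+X^n(mN)-X^n((m-1)N)-P^\kappa_m\big)^+ .
\]
Solving this recursion gives
\begin{equation}\label{eq:lindley}
Y^\kappa_m=\max_{0\le j\le m}\Big\{X^n(mN)-X^n(jN)-\sum_{j<i\le m}P^\kappa_i\Big\}.
\end{equation}

Fix a block and a rule $i\le M$, say $(\ell,\psi,a)$. Let $D_i$ and $F_i$ be the sums of $\psi(z)((S-a)^+\wedge M)$ and of $\psi(z)\one_{\{S\ge a\}}$ over \emph{all} the type $\ell$ jobs of the block. Let $D_i'$ and $F_i'$ be the sums of $(S-a)^+\wedge M$ and of $\one_{\{S\ge a\}}$ over the $i$-candidates. Lot $i$ then has at most $F'_i$ jobs and at least $D_i'$ units of work. Call the block \emph{good} if its samples have total size at least $N/4$, and for all $i\le M$,
\begin{equation}\label{eq:good}
|\hat D_i-D_i|,\quad|\hat F_i-F_i|,\quad|2MD'_i-D_i|,\quad|2MF_i'-F_i|\quad\le\quad N^{3/4}.
\end{equation}
Otherwise call it \emph{bad}.

\begin{lemma}\label{lem:good}
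Under every control, each block is bad with probability at most $Cn^{-8}$.
\end{lemma}

\begin{proof}
Condition on the jobs of the block. The marks are independent, and each of the four differences in \eqref{eq:good} is a centered sum of at most $LN$ independent terms, each ranging over an interval of length at most $2M^2$. By Hoeffding's inequality, \eqref{eq:good} fails for some $i$ with probability at most $8M\exp(-N^{1/2}/(2LM^4))$.

By Assumptions \ref{as:1} and \ref{as:2}, there is a constant $\Lambda$ such that $\sum_\ell\pi_k^\ell[S\wedge\Lambda]\ge3/4$ for large $n$. By Azuma's inequality, the sum of $S\wedge\Lambda$ over the block is at least $2N/3$, except with probability $e^{-N/C}$. Given this, Hoeffding's inequality shows that the sum over the samples is at least $N/4$, with the same type of exception.
\end{proof}

\begin{lemma}\label{lem:path}
Let $\nu_m$ be the number of bad blocks among $1,\ldots,m$ that have work remaining at time $(m+1)N$. Then
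\[
h\cdot Q(t)\le\int_0^{\kb}Y^\kappa_m\,d\kappa+CN(M+\nu_m),\qquad (m+1)N\le t<(m+2)N .
\]
\end{lemma}

\begin{proof}
Jobs of blocks later than $m$ contribute at most $2\bar hLN$, and the bad blocks contribute at most $\bar hLN\nu_m$. It remains to bound the holding cost of the good blocks among $1,\ldots,m$ at time $(m+1)N$.

Give a screening the \emph{charge} $\bar hLN$, and give a lot the total holding cost of its jobs. The cost to be bounded is at most the sum of the charges of the unfinished tasks. We claim that in a good block, the charge of each task is at most its index times its work. For the screening this holds because $\bar hLN\le\kb N/4$. For a lot of index $\kappa$, \eqref{eq:index} and \eqref{eq:good} give
\[
2Mh_\ell F_i'\le h_\ell(\hat F_i+2N^{3/4})\le\kappa(\hat D_i-2N^{3/4})\le2M\kappa D_i' .
\]
This proves the claim.

There are at most $\kb M$ index values, and at most one task of each index is partly served. Such tasks contribute at most $\kb M\bar hLN$. By the claim, the other tasks contribute at most the sum, over all tasks of blocks $1,\ldots,m$, of index times remaining work. This sum equals $\int_0^{\kb}Y_m^\kappa\,d\kappa$.
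\end{proof}

With $m(t)=(\lfloor nt/N\rfloor-1)^+$, define
\[
G^n_t=n^{-1/2}\int_0^{\kb}Y^\kappa_{m(t)}\,d\kappa .
\]
By \eqref{eq:lindley}, $G^n_t\le2\kb\|\hat X^n\|_t$. The two lemmas give, for every control,
\begin{equation}\label{eq:QG}
\E[h\cdot\hat Q^n_t]\le\E G^n_t+C(1+t)MNn^{-1/2},
\end{equation}
and $MNn^{-1/2}\to0$.

\section{The DCP}\label{sec:dcp}

Call an admissible system \emph{simple} if $(b,q,c)$ takes finitely many values and, for some $\delta>0$, equals an $\calF_{i\delta}$-measurable random variable on each interval $(i\delta,(i+1)\delta]$. Here $(\calF_t)$ is the filtration of the system.

\begin{proposition}\label{pr:dcp}
1. The supremum defining $\sfV[\lambda]$ is unchanged if it is restricted to simple systems.\\
2. If $b\le-d<0$ on $K$, then $\sfV_T/T\le\sup_Kqc/d$ and $\liminf_T\sfV_T/T\ge\sup_Kqc/|b|$.
\end{proposition}

\begin{proof}
Part 1. Take an admissible system. We make two approximations, keeping the same BM.

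First replace $(b,q,c)$ by the nearest point of a finite $\eps$-net of $K$. Use a prime for the new processes. Since $c\ge\kappa$ implies $c'\ge\kappa-\eps$,
\[
H'_t\ge H_t-2\eps\|X\|_t-2\kb\|X'-X\|_t .
\]
Also $\E\|X'-X\|_t\to0$ as $\eps\to0$. So we may assume that $(b,q,c)$ takes finitely many values.

Next, on $(i\delta,(i+1)\delta]$ with $i\ge1$, use the value that $(b,q,c)$ took for the longest time during $((i-1)\delta,i\delta]$. Break ties in a fixed order, and use a fixed value on the first interval. This is a simple system, which we denote by a superscript $\delta$. By Lebesgue's density theorem, for a.e.\ $t$ its value at $t$ equals $(b_t,q_t,c_t)$ once $\delta$ is small. Hence $\E\|X^\delta-X\|_t\to0$. If $c\ge\kappa$ a.e.\ on $[s,t]$, then $c^\delta\ge\kappa$ on $(s+2\delta,t]$. Therefore
\[
H_t^\delta\ge H_t-\kb\big(2\|X^\delta-X\|_t+{\rm osc}_t(X,2\delta)\big).
\]
In both approximations the expected error tends to zero and is at most $C(1+t)$. Integrating against $\lambda$ proves part 1.

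Part 2. Take a simple system and fix $\kappa$. On a grid interval where $c<\kappa$, we have $U^\kappa=0$. On a grid interval where $c\ge\kappa$, the process $U^\kappa$ is the Skorokhod reflection at zero of the increments of $X$, started from its value at the left endpoint. All jumps of $U^\kappa$ are downward. It\^o's formula gives
\[
0\le\E(U_T^\kappa)^2\le2\E\int_0^T\big(-dU^\kappa_t+q_t\one_{\{c_t\ge\kappa\}}\big)dt .
\]
Integrating over $\kappa$, we obtain $d\,\E\int_0^TH_t\,dt\le\E\int_0^Tq_tc_t\,dt$. With part 1, this is the upper bound. For the lower bound, use a constant control. Then $H=cW$ and $\E W_t\to q/|b|$.
\end{proof}

\section{The upper bound}\label{sec:ub}

We first express the condition $c<\kappa$ through countably many linear functionals. A \emph{test of level $\kappa'$} is a type $\ell$ together with a function
\[
g(z,S)=\psi(z)\Big\{\kappa'\big((S-a)^+\wedge\Lambda\big)-h_\ell\one_{\{S\ge a\}}\Big\},
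\]
where $(\ell,\psi,a)$ is a rule, $\Lambda$ is a positive integer and $\kappa'>0$ is rational. Such a function is bounded and lower semicontinuous.

\begin{lemma}\label{lem:test}
For $\theta\in\Theta$, one has $c(\theta)<\kappa$ if and only if $\pi^\ell[g]>0$ for some test $(\ell,g)$ of level less than $\kappa$. In particular, $c$ is Borel measurable.
\end{lemma}

\begin{proof}
If $\pi^\ell[g]>0$, then \eqref{eq:r} fails with $r=h_\ell/\kappa'$, and so $c(\theta)<\kappa'$. Conversely, let $c(\theta)<\kappa'<\kappa$ with $\kappa'$ rational. For some $\ell$, some Borel $\psi$ and some $a\ge0$,
\[
\kappa'\pi^\ell[\psi(z)(S-a)^+]>h_\ell\,\pi^\ell[\psi(z)\one_{\{S>a\}}].
\]
Approximate $\psi$ in $L^1((1+S)\pi^\ell)$ by a member of the dense set. Then replace $a$ by a slightly larger rational $a'$, noting that $\one_{\{S\ge a'\}}\to\one_{\{S>a\}}$ as $a'\downarrow a$. Finally take $\Lambda$ large. The strict inequality survives each step.
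\end{proof}

All the points $\theta^n_k$ lie in one compact set, on which $b$ and $q$ are continuous. Define random measures on the product of $\R_+$ and this set by
\[
\zeta^n(du,d\theta)=du\,\delta_{\theta^n_{\lceil nu\rceil}}(d\theta).
\]
We use the topology of weak convergence on bounded time intervals.

\begin{proposition}\label{pr:ub}
Let $\beta^{*n}$ be played against any sequence of controls. Every subsequence has a further subsequence along which $(\hat X^n,\zeta^n)$ converges in law to some $(X,du\,\zeta_u(d\theta))$. Let $\theta_u$ be the barycenter of $\zeta_u$. Then $X$ and $(b(\theta_u),q(\theta_u),c(\theta_u))$ form an admissible system. Along the subsequence, for every weight $\lambda$,
\[
\limsup_n\E\int_0^\infty\lambda(t)G^n_t\,dt\le\E\int_0^\infty\lambda(t)H_t\,dt .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the limit is admissible.}
Tightness follows from \eqref{eq:mart} and compactness. By Assumption \ref{as:1}.2, $\zeta_u$ is supported on $\Theta$ for a.e.\ $u$. By convexity, $\theta_u\in\Theta$. As usual for relaxed controls \cite[Chapter 9]{KD}, $\theta_u$ can be chosen progressively measurable in the filtration generated by $X$ and $\zeta$.

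The processes $\hat Z^n_t$ and $(\hat Z_t^n)^2-2n^{-1}\sum_{k\le nt}q(\theta^n_k)$ are martingales. By \eqref{eq:mart} they are uniformly integrable for each $t$, so the martingale property passes to the limit. Since $b$ and $q$ are affine on $\Theta$, the process $X-\int_0^\cdot b(\theta_u)du$ is a continuous martingale with quadratic variation $2\int_0^\cdot q(\theta_u)du$. On an extension of the space it equals $\int_0^\cdot\sqrt{2q(\theta_u)}\,dB_u$ for a BM $B$ \cite[Theorem 3.4.2]{KS}. The system is thus admissible.

\emph{Step 2: almost sure convergence.}
For each test $(\ell,g)$, the martingale
\begin{equation}\label{eq:lln}
\frac1n\sum_{k\le nt}\big(g(z_k^\ell,S_k^\ell)-\pi_k^\ell[g]\big)
\end{equation}
tends to zero in probability, locally uniformly in $t$. Here $(z^\ell_k,S^\ell_k)$ is the type $\ell$ job of time $k$. By Lemma \ref{lem:good}, the time of the first bad block, divided by $n$, tends to infinity in probability. There are countably many tests. By Skorokhod's representation theorem, we may realize the systems on one space so that all these convergences, and that of $(\hat X^n,\zeta^n)$, hold almost surely. Fix a sample point at which they hold.

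\emph{Step 3: a pathwise inequality.}
We claim that for all $t>0$ and $0<\kappa<\kb$,
\begin{equation}\label{eq:claim}
\limsup_nn^{-1/2}Y^\kappa_{m(t)}\le U^\kappa_t .
\end{equation}
Let $s^*$ be the least $s\in[0,t]$ such that $c(\theta_u)\ge\kappa$ a.e.\ on $[s,t]$. If $s^*=0$, the claim follows on dropping the terms $P^\kappa_i$ from \eqref{eq:lindley}.

Otherwise fix $s\in(0,s^*)$. The set of $u\in(s,s^*)$ with $c(\theta_u)<\kappa$ has positive measure. Write $\pi^\ell_u$ for the type $\ell$ law in $\theta_u$. By Lemma \ref{lem:test}, there is a single test $(\ell,g)$, of level $\kappa'<\kappa$, with $\pi_u^\ell[g]>0$ on a subset of positive measure. By Lebesgue's differentiation theorem, there is a closed interval $I\subset(s,s^*)$ with $\int_I\pi^\ell_u[g]\,du>0$.

The map $\theta\mapsto\pi^\ell[g]$ is bounded, affine and lower semicontinuous. The convergence of $\zeta^n$ and \eqref{eq:lln} therefore yield
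\[
\liminf_n\frac1n\sum_{k\in nI}g(z_k^\ell,S_k^\ell)\ge\int_I\pi_u^\ell[g]\,du>0 .
\]
The sum of $g$ over the type $\ell$ jobs of one block is at most $\kappa'\Lambda N$. Consequently there is $\eps>0$ such that, for large $n$, at least $\eps n/N$ of the blocks contained in $nI$ have a sum of at least $\eps N$.

Let $i$ be the number of the rule used in $g$. For large $n$ we have $i\le M$ and $\Lambda\le M$, and all these blocks are good. Each of them satisfies
\[
\kappa'D_i-h_\ell F_i\ge\eps N .
\]
By \eqref{eq:good}, inequality \eqref{eq:index} then holds with $\kappa'$ in place of $\kappa$, again for large $n$. So lot $i$ has index at most $\kappa'+1/M\le\kappa$. Its work is at least
\[
D_i'\ge\frac{D_i-N^{3/4}}{2M}\ge\frac{\eps N}{4\kappa'M}.
\]
Hence the sum of $P^\kappa_m$ over the blocks contained in $nI$ is at least $\eps^2n/(4\kappa'M)$. This is of larger order than $\sqrt n$, whereas $X^n=O(\sqrt n)$ on $[0,nt]$. It follows that for large $n$, all the terms in \eqref{eq:lindley} with $m=m(t)$ and $jN\le ns$ are negative. Dropping $P^\kappa_i$ from the other terms gives
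\[
\limsup_nn^{-1/2}Y^\kappa_{m(t)}\le\max_{u\in[s,t]}(X_t-X_u).
\]
Letting $s\uparrow s^*$ proves \eqref{eq:claim}.

Since $n^{-1/2}Y^\kappa_{m(t)}\le2\|\hat X^n\|_t$, the reverse Fatou lemma gives $\limsup_nG^n_t\le H_t$. By \eqref{eq:mart}, the $G^n$ are uniformly integrable with respect to $\lambda(t)dt\times\PP$. A second application of the reverse Fatou lemma completes the proof.
\end{proof}

The sequence of controls in the proposition is arbitrary. Hence
\begin{equation}\label{eq:ub}
\limsup_n\sup_\alpha\E\int_0^\infty\lambda(t)G^n_t\,dt\le\sfV[\lambda].
\end{equation}
Together with \eqref{eq:QG}, this shows that $\limsup_n\sup_\alpha C^n(\beta^{*n},\alpha)\le\sfV$.

\section{The lower bound}\label{sec:lb}

Fix $\delta$ and $\theta(1),\ldots,\theta(p)$ as in the definition of an episodic sequence. For a c\`adl\`ag path $x$ and a sequence $y=(y_i)$ in $[p]$, let $H_t(x,y)$ be given by \eqref{eq:H}, with $X=x$ and $c=c(\theta(y_i))$ on $(i\delta,(i+1)\delta]$. Note that
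\begin{equation}\label{eq:lip}
|H_t(x,y)-H_t(x',y)|\le2\kb\|x-x'\|_t .
\end{equation}

\begin{proposition}\label{pr:lb}
Under any episodic sequence of controls, for every $t$,\[
\liminf_n\Big\{\inf_\beta\E[h\cdot\hat Q^n_t]-\E H_t(\hat X^n,y^n)\Big\}\ge0,
\]
where the infimum is over all informed strategies.
\end{proposition}

\begin{proof}
All sums below are over the jobs that have arrived by time $nt$. For such a job $j$, let $h_j$ be its holding cost and $R_j=S_j-a_j(nt)$ its remaining work. Let $c_j=c(\theta(y^n_i))$, where $i$ is the episode of its arrival, and let $r_j$ be the value of $r$ at its law. Fix $\eps\in(0,1)$. By Assumption \ref{as:1}.3, for large $n$ we have $c_jr_j\le(1+\eps)h_j$ whenever $c_j>0$. Write $Q=Q(nt)$ and $|Q|=\sum_\ell Q^\ell$.

\emph{Step 1: a pathwise inequality.}
Under any schedule, the jobs arriving in $(ns,nt]$ have at least $\sqrt n(\hat X^n_t-\hat X_s^n)$ units of work left at time $nt$. If $c\ge\kappa$ a.e.\ on $[s,t]$, all of them have $c_j\ge\kappa$. Hence
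\begin{equation}\label{eq:layer}
\sum_jc_jR_j=\int_0^{\kb}\sum_{j:\,c_j\ge\kappa}R_j\,d\kappa\ge\sqrt n\,H_t(\hat X^n,y^n).
\end{equation}

\emph{Step 2: a nonrandom sequence of episodes.}
Suppose first that $y^n=y$ is nonrandom. Then the jobs and seeds are independent. Let $A_j$ be the age that job $j$ would have at time $nt$ if its size were $nt+1$, with everything else unchanged. It does not depend on $S_j$. By property (b) of a strategy, $j$ is present at time $nt$ exactly when $S_j>A_j$. On that event $a_j(nt)=A_j$, and the schedule on $[0,nt]$ does not vary with $S_j$.

Let $c_j>0$, so that $r_j<\infty$. By \eqref{eq:r} and right continuity in $a$, almost surely, for all $a\ge0$,
\[
\E[(S_j-a)^+|z_j]\le r_j\PP(S_j>a|z_j).
\]
Integrating this over $[a,\infty)$ and applying it once more gives
\[
\E[((S_j-a)^+)^2|z_j]\le2r_j^2\,\PP(S_j>a|z_j).
\]
Let $e_j\le r_j$ be the mean residual size given $z_j$ and $S_j>a$, evaluated at $a=A_j$. Put
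\[
\xi_j=c_j(R_j-e_j)\one_{\{S_j>A_j\}},\qquad\Xi=\sum_j\xi_j,
\]
with $\xi_j=0$ if $c_j=0$.

As $S_j$ varies over $(A_j,\infty)$, neither $|Q|$ nor any $\xi_i$ with $i\ne j$ changes. Conditioning on everything except $S_j$, we obtain
\[
\E\frac{\xi_i\xi_j}{1+|Q|}=0\quad(i\ne j),\qquad
\E\frac{\xi_j^2}{1+|Q|}\le8\bar h^2\,\E\frac{\one_{\{j\text{ is present}\}}}{1+|Q|}.
\]
Summing over $i$ and $j$,
\begin{equation}\label{eq:xi}
\E\frac{\Xi^2}{1+|Q|}\le8\bar h^2 .
\end{equation}

\emph{Step 3: adaptive episodes.}
Now let $y^n$ depend on the jobs, and define $\Xi$ by the same formulas. Only the first $\lceil t/\delta\rceil$ episodes matter. Fix a possible value $y$ of the choices in these episodes. Restricted to the event $\{y^n=y\}$, the law of the jobs and seeds up to time $nt$ equals the restriction, to the same event, of their law under the nonrandom sequence $y$. Moreover, an informed strategy with $y$ fixed is an ordinary strategy. Summing over $y$, we see that \eqref{eq:xi} holds with $8\bar h^2p^{\lceil t/\delta\rceil}$ on the right.

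Finally,
\[
\sum_jc_jR_j\le(1+\eps)h\cdot Q+\Xi\le(1+\eps)h\cdot Q+\eps(1+|Q|)+\frac{\Xi^2}{4\eps(1+|Q|)} .
\]
Since $|Q|\le Ch\cdot Q$, inequality \eqref{eq:layer} gives, for every informed strategy,
\[
\E H_t(\hat X^n,y^n)\le(1+C\eps)\E[h\cdot\hat Q^n_t]+n^{-1/2}\big(1+2\bar h^2p^{\lceil t/\delta\rceil}/\eps\big).
\]
The left side is at most $C(1+t)$. Let $n\to\infty$ and then $\eps\to0$.
\end{proof}

By Fatou's lemma, it follows that for every weight,
\begin{equation}\label{eq:lb1}
\liminf_n\Big\{\inf_\beta\E\int_0^\infty\lambda(t)\,h\cdot\hat Q^n_t\,dt-\E\int_0^\infty\lambda(t)H_t(\hat X^n,y^n)\,dt\Big\}\ge0 .
\end{equation}

\begin{lemma}\label{lem:adv}
For every weight $\lambda$ and every $\eps>0$, there is an episodic sequence with
\[
\liminf_n\E\int_0^\infty\lambda(t)H_t(\hat X^n,y^n)\,dt\ge\sfV[\lambda]-\eps .
\]
\end{lemma}

\begin{proof}
By Proposition \ref{pr:dcp}, there are a simple system, with step $\delta$, and an integer $J$ such that $\E\int_0^{J\delta}\lambda(t)H_t\,dt\ge\sfV[\lambda]-\eps$. Choose $\theta(1),\ldots,\theta(p)\in\Theta$ corresponding to its values. For $y\in[p]$, let $B^y$ be a BM on $[0,\delta]$ with drift $b(\theta(y))$ and variance $2q(\theta(y))$. Write $\oplus$ for concatenation of paths. Define backwards
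\begin{align*}
v_J(x,y_0,\ldots,y_{J-1})&=\int_0^{J\delta}\lambda(t)H_t(x,y)\,dt,\\
v_i(x,y_0,\ldots,y_{i-1})&=\max_{y_i\in[p]}\E\,v_{i+1}(x\oplus B^{y_i},y_0,\ldots,y_i),
\end{align*}
where in $v_i$ the path $x$ is defined on $[0,i\delta]$. By \eqref{eq:lip}, each $v_i$ is Lipschitz in $x$ for the uniform norm. Successive conditioning in the simple system gives $v_0\ge\sfV[\lambda]-\eps$.

For $i<J$, let $y_i^n$ be the smallest maximizer in the definition of $v_i$, evaluated at $\hat X^n|_{[0,i\delta]}$ and $y_0^n,\ldots,y_{i-1}^n$. For $i\ge J$, let $y^n_i=1$. Given the past, the increments of $\hat X^n$ during episode $i$ form a rescaled random walk whose law depends only on $n$, $i$ and the value $y$ of $y_i^n$. By Donsker's theorem for triangular arrays and \eqref{eq:mart}, this walk can be coupled with $B^y$ so that their expected uniform distance tends to zero. The Lipschitz property then shows that the expectations of $v_{i+1}$ and $v_i$ along $(\hat X^n,y^n)$ differ by $o(1)$. Hence $\E v_J(\hat X^n,y^n)\to v_0$. Since $H\ge0$, the lemma follows.
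\end{proof}

\begin{proof}[Proof of Theorem \ref{th:value}]
For every $n$,
\[
\sup_\alpha\inf_\beta C^n(\beta,\alpha)\le V^n\le\sup_\alpha C^n(\beta^{*n},\alpha).
\]
By \eqref{eq:lb1} and Lemma \ref{lem:adv}, the lower limit of the left side is at least $\sfV$. By \S\ref{sec:ub}, the upper limit of the right side is at most $\sfV$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:episodic}]
The difference in the theorem is nonnegative. From any subsequence, extract one as in Proposition \ref{pr:ub}, along which $y^n$ also converges jointly to some $y$. Then $\theta_u=\theta(y_i)$ a.e.\ on $(i\delta,(i+1)\delta]$, so the limit system has $H_t=H_t(X,y)$. By \eqref{eq:QG} and Proposition \ref{pr:ub},
\[
\limsup_nC^n(\beta^{*n},\alpha^n)\le\E\int_0^\infty e^{-t}H_t(X,y)\,dt .
\]
By \eqref{eq:lip}, \eqref{eq:mart} and \eqref{eq:lb1}, the right side is at most $\liminf_n\inf_\beta C^n(\beta,\alpha^n)$.
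\end{proof}

\section{The long run average}\label{sec:avg}

This section proves Theorem \ref{th:average} by cutting time into windows of fixed length on the diffusion scale.

\medskip\noindent{\bf Step 1: lower bound.}
Fix $T$ and $\eps$. Take the episodic sequence of Lemma \ref{lem:adv} for $\lambda=\one_{[0,T]}$. Let the adversary restart it every $\lceil nT\rceil$ time units, basing its choices only on the jobs of the current window. Condition on the jobs and seeds that precede a window. Any strategy then induces a strategy for the new jobs alone, in which time spent on older jobs counts as idling. By \eqref{eq:lb1}, for large $n$ the expected cost of every window is at least $\sfV_T-2\eps$, whatever the strategy. Hence
\begin{equation}\label{eq:avlb}
\liminf_n\bar V^n\ge\sfV_T/T\qquad\text{for every }T .
\end{equation}

\medskip\noindent{\bf Step 2: the distant past.}
For large $n$, $b(\theta^n_k)\le-d/2$ under every control. Let
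\[
\Delta_t(u)=\sup_{0\le s\le t-u}(\hat X^n_t-\hat X^n_s)^+ .
\]
Suppose $u\ge1$. For $t-s\in[2^iu,2^{i+1}u]$, \eqref{eq:mart} gives
\[
\hat X_t^n-\hat X^n_s\le\Upsilon_i-2^iud/4,\qquad\E\Upsilon_i^4\le C(2^iu)^2,
\]
where $\Upsilon_i$ is the largest value of $|\hat Z^n_t-\hat Z^n_s|$ over these $s$. We use $\PP(\Upsilon>x)\le x^{-4}\E\Upsilon^4$ and $\E(\Upsilon-x)^+\le x^{-3}\E\Upsilon^4$, and sum over $i\ge0$. Treating $t-s\le1$ directly by \eqref{eq:mart}, we obtain, for all $t\ge u\ge0$,
\begin{equation}\label{eq:past}
\PP(\Delta_t(u)>0)\le C(1+u)^{-2},\qquad\E\Delta_t(u)\le C(1+u)^{-1}.
\end{equation}

\medskip\noindent{\bf Step 3: upper bound.}
Let the SC use $\beta^{*n}$. Suppose that block $j\le m$ has work remaining at time $(m+1)N$. Then the server has been busy since its release. If that busy period began with the release of block $i+1\le j$, then $X^n(mN)-X^n(iN)>0$. By \eqref{eq:past}, Lemma \ref{lem:good} and H\"older's inequality,
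\[
\E\nu_m\le C\sum_{j\le m}(n^{-8})^{1/4}\big(1+(m-j)N/n\big)^{-3/2}\le C .
\]
Lemma \ref{lem:path} thus improves \eqref{eq:QG} to
\begin{equation}\label{eq:unif}
\E[h\cdot\hat Q^n_t]\le\E G^n_t+CMNn^{-1/2}\qquad\text{for all }t .
\end{equation}

Fix $T\ge2$, and divide the values of $m$ into windows of $\lceil nT/N\rceil$ consecutive integers. Let $m$ lie in the window that starts at $m_0$. Splitting the maximum in \eqref{eq:lindley} at $j=m_0$ gives
\[
n^{-1/2}Y_m^\kappa\le n^{-1/2}\tilde Y^\kappa_{m-m_0}+\Delta_{mN/n}\big((m-m_0)N/n\big).
\]
Here $\tilde Y^\kappa$ is the quantity \eqref{eq:lindley} for a system that starts empty and receives only the jobs arriving after time $m_0N$. That input is generated by a control, with filtration $(\calF_{m_0N+k})_k$.

Integrate over $\kappa$ and over the times belonging to the window. By \eqref{eq:ub} with $\lambda=\one_{[0,T+1]}$, the expected contribution of the first term is at most $\sfV_{T+1}+o(1)$, uniformly over windows and controls. By \eqref{eq:past}, the second term contributes at most $C\log T$. Each window has length at least $T$. Together with \eqref{eq:unif}, this yields
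\begin{equation}\label{eq:avub}
\limsup_n\sup_\alpha\bar C^n(\beta^{*n},\alpha)\le\frac{\sfV_{T+1}+C\log T}{T}.
\end{equation}

\medskip\noindent{\bf Step 4: conclusion.}
Letting $T\to\infty$ in \eqref{eq:avlb} and \eqref{eq:avub},
\[
\limsup_T\frac{\sfV_T}T\le\liminf_n\bar V^n\le\limsup_n\sup_\alpha\bar C^n(\beta^{*n},\alpha)\le\liminf_T\frac{\sfV_T}T .
\]
All these quantities are therefore equal, which proves the existence of $\sfG$ and the two limits. The bounds on $\sfG$, and with them \eqref{eq:formula}, follow from Proposition \ref{pr:dcp}.2. \hfill$\square$

\end{document}
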